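\documentclass[11pt]{article}

\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title{The distance from median to mean\\ for sums of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every median of a sum $S$ of $n$ independent random
variables with values in $[0,1]$ lies within $n(1-2^{-1/n})<\log 2$ of
the mean. This is best possible for each $n$. For summands with
arbitrary prescribed ranges we find the exact maximum of
$\Pb(S-\E S\geq\delta)$ whenever this maximum is at least $1/2$. The
bounds $-\log 2$ and $1/3$, proposed by Chen and Rubin for the Poisson
distribution, are shown to hold for all convolution semigroups with
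jumps in $(0,1]$. We also prove that the median is at most the mean
when the L\'evy measure has a decreasing density on the half-line.
\end{abstract}

\section{Introduction}
A median of a real random variable $S$ is a number $m$ such that
$$
\Pb(S\geq m)\geq\frac12\quad\text{and}\quad\Pb(S\leq m)\geq\frac12 .
$$
We ask how far $m$ can be from $\E S$ when $S=X_1+\dots+X_n$ is a sum
of independent terms.

For some classical families the answer is known very precisely. Chen
and Rubin \cite{CR} showed that the median $m_\Gamma(x)$ of the gamma
distribution with parameter $x$ satisfies
\begin{equation}
\label{eq:gamma}
x-\frac13<m_\Gamma(x)<x,
\end{equation}
and they conjectured that for the Poisson distribution with mean
$\lambda$,
\begin{equation}
\label{eq:poisson}
-\log 2\leq m-\lambda<\frac13 .
\end{equation}
Choi \cite{Choi} proved (\ref{eq:poisson}). Their stronger conjecture,
that $m_\Gamma(n)-n$ decreases, was settled by Alm \cite{Alm} and Alzer
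\cite{Alzer}. Berg and Pedersen \cite{BP1} extended it to a continuous
parameter, and later showed that $m_\Gamma$ is convex \cite{BP2}. For
recent results on related families see \cite{GO}.

Jogdeo and Samuels \cite{JS} proved that a sum of independent variables
with values in $\{0,1\}$ has a median at one of the integers adjacent
to its mean, and Hamza \cite{Hamza} found that $\log 2$ is the best
uniform bound on $|m-\E S|$ for binomial distributions. Further
examples and applications are given by Siegel \cite{Siegel}. For
general summands in $[0,1]$ the Berry-Esseen theorem and the inequality
$|m-\E S|^2\leq\operatorname{Var}S$ bound the distance by an absolute
constant, but they do not identify the best one. The limiting behaviour
for identically distributed terms was studied by Hall \cite{Hall}.

Our main result is that the constant $\log 2$ does not depend on any
special form of the distributions. For arbitrary independent
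$X_1,\dots,X_n$ with values in $[0,1]$, every median of $S$ satisfies
\begin{equation}
\label{eq:main}
|m-\E S|\leq n\bigl(1-2^{-1/n}\bigr)<\log 2,
\end{equation}
and the first inequality is attained for each $n$. This is a special
case of Theorem \ref{thm:main}, where $X_i$ lies in an interval of any
given length $L_i$. The largest possible distance is then
$$
\sum_{i=1}^n(L_i-\theta)_+,\quad\text{where $\theta$ is defined by}\quad
\prod_{L_i>\theta}\frac{L_i}{\theta}=2 .
$$
The same theorem gives the exact form of Hoeffding's inequality at all
probability levels from $1/2$ to $1$.

The number $1/3$ appears when the upper and lower deviations of the
summands are bounded separately (Theorem \ref{thm:ab}). In Section
\ref{sec:semigroups} we deduce that (\ref{eq:poisson}), with $\leq$ on
both sides, holds for every infinitely divisible distribution with
L\'evy measure on $(0,1]$. There we also extend the upper bound in
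(\ref{eq:gamma}), again with $\leq$, to all infinitely divisible
distributions with finite mean and a decreasing L\'evy density on
$(0,\infty)$. For positive combinations of $\chi^2$-variables this
last inequality is contained in a result of Kwapie\'n \cite{Kw}.

In \cite{CR} and \cite{BP1} the gamma integral is studied by pairing
points on the two sides of the maximum of the integrand. We apply this
idea to a function which is not known explicitly. We deform the
distributions of all the summands along a path, and compare the
derivative of $\Pb(S\geq x)$ at pairs of points on the two sides of the
given distributions. For a suitable path this comparison reduces to an
inequality for one summand at a time.

Section \ref{sec:hoeffding} places the results beside the inequalities
of Hoeffding and Feige.

\section{Medians of mixtures and limits}
\label{sec:mixtures}
For $\beta,\gamma>0$ we say that $Y$ is a {\em two-point variable} with
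parameters $(\beta,\gamma)$ if
$$
\Pb(Y=\beta)=p=\frac{\gamma}{\beta+\gamma},\qquad\Pb(Y=-\gamma)=1-p .
$$
Such a variable has mean zero. The following reduction is standard; it
is used for instance in \cite{VT} and \cite{Ling}.

\begin{lemma}
\label{lemma:twopoint}
Let $Y$ have mean zero and values in $[-a,b]$. The law of $Y$ is a
mixture of the Dirac mass at zero and laws of two-point variables with
$\beta\leq b$ and $\gamma\leq a$.
\end{lemma}
{\it Proof.} We may assume that $\E Y_+=\E Y_->0$. Give the Dirac mass
the weight $\Pb(Y=0)$, and give $(\beta,\gamma)$ the weight
$$
\frac{\beta+\gamma}{\E Y_+}\,\Pb(Y\in d\beta)\,\Pb(-Y\in d\gamma),
\quad\beta,\gamma>0.
$$
Multiplication by $p$ and integration in $\gamma$ returns the law of
$Y$ on $(0,\infty)$. The negative half-line is treated in the same way.
\hfill $\square$

We apply the lemma to each of the independent summands and integrate
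over the parameters. An upper bound for $\Pb(S-\E S\geq\delta)$, strict
or not, therefore needs to be proved only for sums of two-point
variables and zeros.

Medians need not be unique, and the next lemma allows us to control all
of them after a passage to the limit.

\begin{lemma}
\label{lemma:limit}
Let $Z$ be an integrable random variable and let $c$ be real.
\begin{enumerate}
\item[(i)] If $Z-\E Z$ is a limit in law of variables $Z_k$ with
$\Pb(Z_k>c)\leq1/2$, then $\Pb(Z>\E Z+c)\leq1/2$.
\item[(ii)] Let $Z^{(\eta)}$ be the sum of $Z$ and an independent
compound Poisson variable of rate $\eta$, whose jumps have a fixed
integrable law on $(0,\infty)$. If
$\Pb(Z^{(\eta)}>\E Z^{(\eta)}+c)\leq1/2$ for all $\eta>0$, then every
median of $Z$ is at most $\E Z+c$.
\end{enumerate}
\end{lemma}
{\it Proof.} Part (i) holds because $(c,\infty)$ is open. For (ii) let
$m$ be a median of $Z$. The added variable is non-negative and
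unbounded, so $\Pb(Z^{(\eta)}\geq m)>\Pb(Z\geq m)$ unless both numbers
are 1. Thus $\Pb(Z^{(\eta)}\geq m)>1/2$, which forces
$m\leq\E Z^{(\eta)}+c$. Now let $\eta\to0$. \hfill $\square$

\section{Uniform results}
\label{sec:uniform}
The goal of this section is Theorem \ref{thm:main}. We shall need one
property of the function
\begin{equation}
\label{eq:H}
H(x)=x^s-px^r,\quad 0\leq x\leq2,
\end{equation}
namely the reflection inequality
\begin{equation}
\label{eq:reflection}
H(1+z)\geq H(1-z),\quad 0\leq z\leq1 .
\end{equation}
The proof of the following criterion is postponed to Section
\ref{sec:auxiliary}.

\begin{prop}
\label{prop:H}
Let $0<s<r$ and
$$
0<p\leq\min\Bigl\{\frac sr,\;2^{s-r}\Bigr\}.
$$
In the case where $s<1$ and $r+s>3$, assume also that
$p\leq s\,2^{1-r}$. Then (\ref{eq:reflection}) holds.
\end{prop}

The next proposition converts (\ref{eq:reflection}) into a statement
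about sums.

\begin{prop}
\label{prop:key}
Let $Y_1,\dots,Y_n$ be independent two-point variables with parameters
$(\beta_i,\gamma_i)$, and let $\varepsilon_1,\dots,\varepsilon_n\geq0$.
Put
$$
p_i=\frac{\gamma_i}{\beta_i+\gamma_i},\qquad
s_i=\gamma_i+\varepsilon_i,\qquad r_i=\beta_i+\gamma_i .
$$
Suppose that $x^{s_i}-p_ix^{r_i}$ satisfies (\ref{eq:reflection}) for
each $i$ with $s_i<r_i$. Then
$$
\Pb\Bigl(\sum_{i=1}^nY_i\geq\sigma+\sum_{i=1}^n\varepsilon_i\Bigr)
\;
\begin{cases}
\;\leq2^{-\sigma}, & 0<\sigma\leq1,\\
\;<1/2, & \sigma>1 .
\end{cases}
$$
\end{prop}
{\it Proof.} Let $d_i=(r_i-s_i)_+=(\beta_i-\varepsilon_i)_+$ and
$$
p_i(x)=p_ix^{d_i},\qquad H_i(x)=x^{s_i}\bigl(1-p_i(x)\bigr),
\quad 0<x\leq2 .
$$
Each $H_i$ satisfies (\ref{eq:reflection}). This is the hypothesis if
$d_i>0$, and if $d_i=0$ then $H_i$ is increasing. The choice $z=1$
gives $H_i(2)\geq0$. Hence $0<p_i(x)\leq1$ and $H_i(x)\geq0$ on
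$(0,2]$.

We describe an outcome by the set $A$ of indices $i$ with
$Y_i=\beta_i$. The event in the proposition corresponds to the family
$\mathcal A$ of sets $A$ with
$$
\sum_{i\in A}\beta_i-\sum_{i\notin A}\gamma_i
\geq\sigma+\sum_{i=1}^n\varepsilon_i .
$$
This family is closed under taking supersets, and we may assume that it
is not empty. When the probabilities $p_i$ are replaced by $p_i(x)$,
the outcome $A$ has probability
\begin{equation}
\label{eq:pi}
\pi_x(A)=\prod_{i\in A}p_i(x)\prod_{i\notin A}\bigl(1-p_i(x)\bigr)
=x^{\sigma(A)}\prod_{i\in A}p_i\prod_{i\notin A}H_i(x),
\end{equation}
where
$$
\sigma(A)=\sum_{i\in A}d_i-\sum_{i\notin A}s_i
\geq\sum_{i\in A}\beta_i-\sum_{i\notin A}\gamma_i-\sum_{i=1}^n\varepsilon_i .
$$
In particular $\sigma(A)\geq\sigma$ for $A\in\mathcal A$. We define
$$
G(x)=\sum_{A\in\mathcal A}\pi_x(A).
$$
The probability to be estimated is $G(1)$. We have $G(2)\leq1$, and
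$G(0_+)=0$ since $\sum_{i\in A}d_i>0$ for every $A\in\mathcal A$.

The derivative of $G$ is given by the formula of Margulis and Russo
(see \cite{Russo}). Explicitly, $G$ is an affine function of $p_i(x)$,
and its slope is the sum of $\pi_x(A)/p_i(x)$ over those
$A\in\mathcal A$ which contain $i$ and have
$A\setminus\{i\}\notin\mathcal A$. As $xp_i'(x)=d_ip_i(x)$, we obtain
$$
xG'(x)=\sum_{A\in\mathcal A}w(A)\pi_x(A),\qquad
w(A)=\sum_{i\in A:\ A\setminus\{i\}\notin\mathcal A}d_i\geq0 .
$$

Now put $\tau=\min\{\sigma,1\}$ and $K(x)=x^{1-\tau}G(x)$. By
(\ref{eq:pi}),
\begin{equation}
\label{eq:Kprime}
K'(x)=\sum_{A\in\mathcal A}\bigl(1-\tau+w(A)\bigr)\,
x^{\sigma(A)-\tau}\prod_{i\in A}p_i\prod_{i\notin A}H_i(x).
\end{equation}
The coefficients and the exponents $\sigma(A)-\tau$ are non-negative.
Every factor in (\ref{eq:Kprime}) is therefore non-negative and at
least as large at $1+z$ as at $1-z$, so that
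\begin{equation}
\label{eq:Kreflection}
K'(1+z)\geq K'(1-z),\quad0<z<1 .
\end{equation}
Integration gives $K(2)-K(1)\geq K(1)-K(0_+)=K(1)$. Consequently
$$
G(1)=K(1)\leq\frac12K(2)\leq2^{-\tau}.
$$
If $\sigma>1$, all the exponents $\sigma(A)-\tau$ are positive. At
least one coefficient is positive because $K(1)>K(0_+)$, and
$H_i(1-z)>0$. Then (\ref{eq:Kreflection}) is strict, and $G(1)<1/2$.
\hfill $\square$

Given positive numbers $L_1,\dots,L_n$ we define, for
$0<\theta\leq\max L_i$,
$$
\delta(\theta)=\sum_{i=1}^n(L_i-\theta)_+,\qquad
\alpha(\theta)=\prod_{i=1}^n\min\Bigl\{1,\frac{\theta}{L_i}\Bigr\}.
$$
The function $\alpha$ increases continuously and strictly from 0 to 1.
Let $\theta_0$ be the solution of $\alpha(\theta_0)=1/2$ and put
$\Delta=\delta(\theta_0)$. As $\theta$ runs through
$[\theta_0,\max L_i)$, the number $\delta(\theta)$ runs through
$(0,\Delta]$.

\begin{thm}
\label{thm:main}
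Let $X_1,\dots,X_n$ be independent, let $X_i$ take its values in an
interval of length $L_i$, and let $S=X_1+\dots+X_n$. Then
\begin{equation}
\label{eq:tail}
\Pb\bigl(S-\E S\geq\delta(\theta)\bigr)\leq\alpha(\theta),
\quad\theta_0\leq\theta<\max L_i,
\end{equation}
and $\Pb(S-\E S\geq\delta)<1/2$ for $\delta>\Delta$. Every median $m$
of $S$ satisfies
\begin{equation}
\label{eq:median}
|m-\E S|\leq\Delta<(\log 2)\max L_i .
\end{equation}
For all $L_1,\dots,L_n$ and $\theta$, equality is possible in
(\ref{eq:tail}) and in the first inequality of (\ref{eq:median}).
\end{thm}
{\it Proof.} Fix $\theta\in[\theta_0,\max L_i)$. After a change of
scale we may assume that $\theta=1/\log2$, so that
$\theta\log u=\log_2u$. Define
$$
\varepsilon(L)=
\begin{cases}
0, & L\leq\theta,\\
L-\theta-\theta\log(L/\theta), & L>\theta .
\end{cases}
$$
This function is non-negative and increasing, and differentiation in
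$\beta$ shows that
\begin{equation}
\label{eq:legendre}
\varepsilon(L)=\max_{0\leq\beta<L}
\bigl\{\beta+\log_2(1-\beta/L)\bigr\}.
\end{equation}
With $\varepsilon_i=\varepsilon(L_i)$ we have
\begin{equation}
\label{eq:split}
\delta(\theta)=\sigma+\sum_{i=1}^n\varepsilon_i,\quad\text{where}\quad
\sigma=\log_2\frac1{\alpha(\theta)}\in(0,1].
\end{equation}

By Lemma \ref{lemma:twopoint} we may assume that each $X_i-\E X_i$ is
zero or a two-point variable with $\beta_i+\gamma_i\leq L_i$. The zeros
can be discarded together with their $\varepsilon_i$, since this only
lowers the threshold. We check the hypothesis of Proposition
\ref{prop:key} for an index with $s_i<r_i$, and omit the index from the
notation. First,
$$
p=\frac\gamma r\leq\frac sr,
$$
and by (\ref{eq:legendre}),
$$
p=1-\frac\beta r\leq1-\frac\beta L\leq2^{\varepsilon-\beta}=2^{s-r}.
$$
Suppose next that $s<1$ and $r+s>3$. Then $L\geq r>2>\theta$ and
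$$
\frac{pr}{s}=1-\frac{\varepsilon}{s}\leq1-\varepsilon\leq1-\varepsilon(r).
$$
We put $u=r/\theta=r\log2$ and use $1+\log v\leq v$ to get
$$
1-\varepsilon(r)=\theta\bigl(1+\log(2ue^{-u})\bigr)
\leq2\theta ue^{-u}=r\,2^{1-r}.
$$
Thus $p\leq s\,2^{1-r}$, and all the conditions of Proposition
\ref{prop:H} are met.

Proposition \ref{prop:key} and (\ref{eq:split}) now give
(\ref{eq:tail}). If $\theta=\theta_0$, then $\sigma=1$ in
(\ref{eq:split}), and the second case of the same proposition gives
$\Pb(S-\E S\geq\delta)<1/2$ for $\delta>\Delta$. Hence
$m\leq\E S+\Delta$, and the lower bound for $m$ follows by considering
$-S$. Since $L-\theta_0<L\log(L/\theta_0)$ for $L>\theta_0$, we have
$$
\Delta<(\max L_i)\log\frac1{\alpha(\theta_0)}=(\log2)\max L_i .
$$

Finally let $X_i$ be equal to $L_i$ with probability
$\min\{1,\theta/L_i\}$ and to 0 otherwise. The largest value of $S$ is
$\E S+\delta(\theta)$, and it is taken with probability
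$\alpha(\theta)$. For $\theta=\theta_0$ this value is a median.
\hfill $\square$

When all $L_i$ are equal to 1 we have $\theta_0=2^{-1/n}$. Then
(\ref{eq:median}) is the inequality (\ref{eq:main}), and
(\ref{eq:tail}) reads
\begin{equation}
\label{eq:equal}
\Pb(S-\E S\geq\delta)\leq\Bigl(1-\frac\delta n\Bigr)^n,
\quad0<\delta\leq n\bigl(1-2^{-1/n}\bigr).
\end{equation}

\begin{rem}
The bound is also independent of the dimension. Let the $X_i$ be
independent random vectors in a finite-dimensional normed space, with
supports of diameter at most $L_i$. If a closed convex set $C$
satisfies $\Pb(S\in C)\geq1/2$, then the distance from $\E S$ to $C$ is
at most $\Delta$. To see this, separate $\E S$ from $C$ by a linear
functional of norm one and apply Theorem \ref{thm:main}.
\end{rem}

We turn to summands whose deviations from the mean are bounded
separately on the two sides. For $a,b>0$ let
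$$
c(a,b)=\max\Bigl\{\frac{2a+b}{3},\;\frac{b\log2}{\log(1+b/a)}\Bigr\}.
$$
The identity $b/\log(1+b/a)=\int_0^1a^{1-t}(a+b)^t\,dt$ shows that $c$
increases in both variables. It extends continuously to $a,b\geq0$,
with
\begin{equation}
\label{eq:boundary}
c(0,b)=\frac b3,\qquad c(a,0)=a\log2 .
\end{equation}

\begin{thm}
\label{thm:ab}
Let $X_1,\dots,X_n$ be independent with $-a_i\leq X_i-\E X_i\leq b_i$,
where $a_i,b_i>0$, and let $c=\max_ic(a_i,b_i)$. Then
$\Pb(S-\E S\geq\delta)<1/2$ for $\delta>c$. In particular every median
of $S$ is at most $\E S+c$.
\end{thm}
{\it Proof.} We rescale so that $c=1$ and reduce to two-point
variables. Their parameters satisfy $c(\beta_i,\gamma_i)\leq1$ with the
roles $a=\gamma_i$ and $b=\beta_i$, that is,
$$
2\gamma_i+\beta_i\leq3\quad\text{and}\quad
2^{\beta_i}\leq1+\beta_i/\gamma_i .
$$
With $\varepsilon_i=0$ these inequalities say that $r_i+s_i\leq3$ and
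$p_i=s_i/r_i\leq2^{s_i-r_i}$. Propositions \ref{prop:H} and
\ref{prop:key} complete the proof. \hfill $\square$

\begin{rem}
Let $a_i=a$ and $b_i=b$ for all $i$. The function
$\log(1+u)-3u(\log2)/(2+u)$ first decreases and then increases for
$u>0$, and it vanishes at 0 and 1. Hence $c(a,b)=(2a+b)/3$ exactly when
$b\geq a$. In this range no smaller constant works for all $n$. Indeed,
by monotonicity and continuity we may assume that $p=a/(a+b)$ is
irrational. If $B$ is binomial with parameters $n$ and $p$, and $k$ is
an integer with $k-np$ bounded, the Edgeworth expansion for lattice
variables \cite[XVI.4]{Feller} gives
$$
\Pb(B\geq k)=\frac12-\frac{k-np-(1+p)/3}{\sqrt{2\pi np(1-p)}}+o(n^{-1/2}).
$$
The numbers $np$ are equidistributed modulo 1, so the median of $B$
exceeds $np$ by almost $(1+p)/3$ for suitable $n$. Multiplication by
$a+b$ gives the claim. For $b<a$ the constant is attained whenever
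$(1+b/a)^n=2$ for some integer $n$, by $n$ two-point variables with
parameters $(b,a)$.
\end{rem}

\section{Medians of convolution semigroups}
\label{sec:semigroups}
Let $\{\mu_x\}_{x>0}$ be a convolution semigroup of probabilities on
the real line with finite means. Its L\'evy-Khintchine representation
(see \cite{Sato}) can be written
$$
\int e^{i\xi y}\,\mu_x(dy)=\exp\Bigl(x\Bigl[i\kappa\xi-\frac{v\xi^2}{2}
+\int(e^{i\xi y}-1-i\xi y)\,\nu(dy)\Bigr]\Bigr),
$$
where $v\geq0$ and the L\'evy measure $\nu$ integrates
$\min\{|y|,y^2\}$. The mean of $\mu_x$ is $\kappa x$, and $m(x)$ will
denote any median of $\mu_x$. Our hypotheses are unaffected when $\nu$
is multiplied by a positive constant. In the proofs we therefore take
$x=1$ and let $Z$ have the law $\mu_1$.

\begin{thm}
\label{thm:bounded}
If $\nu$ is concentrated on $[-a,b]$, where $a,b\geq0$, then
$$
-\max\Bigl\{\frac a3,\;b\log2\Bigr\}\leq m(x)-\kappa x\leq
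\max\Bigl\{\frac b3,\;a\log2\Bigr\}
$$
for all $x>0$. Both bounds are best possible for all $a$ and $b$.
\end{thm}
{\it Proof.} By symmetry it is enough to prove the upper bound. Let
$c>\max\{b/3,a\log2\}$, and choose $a'>a$ and $b'>b$ so that
$c>\max\{b'/3,a'\log2\}$. The finite measure $v\delta_0+y^2\nu(dy)$ is
a weak limit of measures with finite support in
$[-a',b']\setminus\{0\}$. Therefore $Z-\kappa$ is a limit in law of
finite sums
$$
\sum_jy_j(N_j-\lambda_j),\quad y_j\in[-a',b']\setminus\{0\},
$$
where the $N_j$ are independent Poisson variables with means
$\lambda_j$.

We replace each $N_j$ by a sum of $n$ independent variables with values
in $\{0,1\}$ and mean $\lambda_j/n$. By (\ref{eq:boundary}) the
constants $c(a_i,b_i)$ of the resulting summands tend to $y_j/3$ if
$y_j>0$, and to $|y_j|\log2$ if $y_j<0$. For large $n$ they are all
less than $c$. Theorem \ref{thm:ab} and two applications of Lemma
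\ref{lemma:limit}(i) give $\Pb(Z>\E Z+c)\leq1/2$. The same argument
applies after Poisson jumps of size $b'$ have been added to $Z$, so
$m(1)\leq\kappa+c$ by Lemma \ref{lemma:limit}(ii).

A Poisson variable $N$ with mean $\log2$ has 0 as a median. If instead
its mean is $m_\Gamma(n)$, then $\Pb(N\geq n)=1/2$, so $n$ is a median,
and $n-m_\Gamma(n)\to1/3$ by \cite{Choi}. The variables $bN$ and $-aN$
thus account for all four constants. \hfill $\square$

For the gamma semigroup the jumps are unbounded, but they have the
decreasing density $e^{-y}/y$. This property alone places the median
below the mean. (By decreasing we mean non-increasing.)

\begin{thm}
\label{thm:decreasing}
If $\nu$ is concentrated on $(0,\infty)$ and has a decreasing density
there, then $m(x)\leq\kappa x$ for all $x>0$.
\end{thm}

The theorem covers all self-decomposable distributions on the half-line
with finite mean, all L\'evy measures with completely monotonic density
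and finite mean of $\mu_1$, and the spectrally positive stable laws of
index greater than 1. The Poisson distribution shows that some
condition on the shape of $\nu$ is needed.

As in Section \ref{sec:uniform}, the proof compares an upward and a
downward deformation. They are supplied by the next proposition, which
is proved in Section \ref{sec:auxiliary}.

\begin{prop}
\label{prop:paths}
Let the density of $\nu$ be a finite positive linear combination of
indicator functions of intervals $(0,h)$, and let
$\kappa=\int y\,\nu(dy)$. There are finite measures $\nu_t^+$ and
$\nu_t^-$ on $(0,\infty)$, depending continuously on $t\geq0$ in total
variation, with tails $V_t^\pm(y)=\nu_t^\pm((y,\infty))$, $y\geq0$,
such that
\begin{enumerate}
\item[(i)] $\nu_0^+=\nu_0^-=\nu$, and $\nu_t^-=0$ for large $t$;
\item[(ii)] $\nu_t^+(dy)\geq e^{ty}\,\nu_t^-(dy)$;
\item[(iii)] $V_t^+(0)-V_t^-(0)\leq\kappa t$;
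\item[(iv)] $V_t^\pm(y)$ is Lipschitz in $t$, uniformly in $y$, and has
everywhere a right derivative $\dot V_t^\pm(y)$ in $t$, with
$\dot V_t^+(y)=-e^{ty}\,\dot V_t^-(y)\geq0$.
\end{enumerate}
\end{prop}

{\it Proof of Theorem \ref{thm:decreasing}.} Assume first that $Z$ is
compound Poisson with $\nu$ and $\kappa$ as in Proposition
\ref{prop:paths}. For a finite measure $\rho$ on $(0,\infty)$ with
total mass $|\rho|$ we write
$$
P_\rho=e^{-|\rho|}\sum_{k=0}^\infty\frac{\rho^{*k}}{k!}
$$
for the corresponding compound Poisson law. Let $\rho_0,\rho_1$ have
tails $V_0,V_1$, and put $\rho_u=(1-u)\rho_0+u\rho_1$. The derivative
of $P_{\rho_u}$ with respect to $u$ is its convolution with
$\rho_1-\rho_0-(|\rho_1|-|\rho_0|)\delta_0$. Evaluating on
$(\kappa,\infty)$ and integrating in $u$, we find
$$
P_{\rho_1}((\kappa,\infty))-P_{\rho_0}((\kappa,\infty))
=\int_0^1\!\int_{[0,\kappa]}(V_1-V_0)(\kappa-z)\,P_{\rho_u}(dz)\,du .
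$$

Let $P_t^\pm$ be the law associated with $\nu_t^\pm$, and put
$G^\pm(t)=P_t^\pm((\kappa,\infty))$. The last formula, property (iv)
and the continuity in total variation show that $G^\pm$ is Lipschitz,
with right derivative
$$
\dot G^\pm(t)=\int_{[0,\kappa]}\dot V_t^\pm(\kappa-z)\,P_t^\pm(dz).
$$
By (ii) we have $(\nu_t^+)^{*k}(dz)\geq e^{tz}(\nu_t^-)^{*k}(dz)$ for
all $k\geq0$. Together with (iii) this gives
$$
P_t^+(dz)\geq e^{t(z-\kappa)}P_t^-(dz).
$$
Using (iv) once more, we obtain
$$
\dot G^+(t)\geq-\int_{[0,\kappa]}e^{t(\kappa-z)}\,
\dot V_t^-(\kappa-z)\,e^{t(z-\kappa)}P_t^-(dz)=-\dot G^-(t).
$$
Thus $G^++G^-$ is non-decreasing. Its value at 0 is $2\Pb(Z>\kappa)$,
and by (i) it is at most 1 for large $t$. Hence
$\Pb(Z>\E Z)\leq1/2$.

In the general case the density of $\nu$ is, almost everywhere, an
increasing limit of step functions of the kind just considered. A
Gaussian part is obtained by adding $3vh^{-3}$ times the indicator
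function of $(0,h)$ and letting $h\to0$. By dominated convergence in
the L\'evy-Khintchine formula, the centred compound Poisson variables
converge in law to $Z-\E Z$. Lemma \ref{lemma:limit}(i) gives
$\Pb(Z>\E Z)\leq1/2$. The hypothesis is preserved when jumps uniformly
distributed on $(0,1)$ are added, so Lemma \ref{lemma:limit}(ii)
finishes the proof. \hfill $\square$

\section{Properties of the auxiliary functions}
\label{sec:auxiliary}
It remains to prove Propositions \ref{prop:H} and \ref{prop:paths}.
Neither proof involves probability.

\medskip
{\it Proof of Proposition \ref{prop:H}.} For $s>0$ put
$$
\Phi_s(z)=(1+z)^s-(1-z)^s .
$$
We must show that $p\,\Phi_r(z)\leq\Phi_s(z)$, and by continuity we may
assume $0<z<1$. The binomial series gives
\begin{equation}
\label{eq:series}
\Phi_s(z)=2s\sum_{k=0}^\infty Q_k(s)\frac{z^{2k+1}}{(2k+1)!},\qquad
Q_k(s)=\prod_{j=1}^{2k}(j-s),
\end{equation}
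with $Q_0=1$. The series converges absolutely also at $z=1$. Four cases
cover all $0<s<r$.

1. Let $s\geq1$ and $r\geq2$. With $u=(1+z)/2$ and $v=(1-z)/2$ we
consider $\psi(t)=2^{-t}\Phi_t(z)=u^t-v^t$. In the derivative
$$
\psi'(t)=v^t\Bigl(\log\frac1v-\Bigl(\frac uv\Bigr)^t\log\frac1u\Bigr)
$$
the last factor decreases with $t$, so $\psi$ first increases and then
decreases. Since $\psi(1)=\psi(2)=z$, it follows that $\psi\geq z$ on
$[1,2]$ and that $\psi$ decreases on $[2,\infty)$. Therefore
$\psi(r)\leq\psi(s)$. This says that $2^{s-r}\Phi_r\leq\Phi_s$, and we
have $p\leq2^{s-r}$.

2. Let $s\leq1$ and $r+s\leq3$. The polynomial $(1-t)(2-t)$ is convex
and symmetric about $3/2$, and $s<r\leq3-s$. Hence
$(1-r)(2-r)\leq(1-s)(2-s)$, where the right-hand side is non-negative.
For $j\geq3$ we have $0\leq j-r\leq j-s$. It follows that
$Q_k(r)\leq Q_k(s)$ for all $k$. By (\ref{eq:series}) we get
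$\Phi_r/r\leq\Phi_s/s$, and we have $p\leq s/r$.

3. Let $s<1$ and $r+s>3$, so that $r>2$. As in the first case,
$\Phi_r(z)\leq2^r\psi(2)=2^rz$. All the terms in (\ref{eq:series}) are
positive for $s<1$, so $\Phi_s(z)\geq2sz$. The additional assumption
$p\leq s\,2^{1-r}$ gives the conclusion.

4. Let $1<s<r<2$. We write
$$
D(z)=\Phi_s(z)-p\,\Phi_r(z)=2\sum_{k=0}^\infty q_k\frac{z^{2k+1}}{(2k+1)!},
\qquad q_k=sQ_k(s)-prQ_k(r).
$$
Here $q_0=s-pr\geq0$. For $k\geq1$ both $Q_k(s)$ and $Q_k(r)$ are
negative, so $q_k\geq0$ exactly when $Q_k(r)/Q_k(s)\geq s/(pr)$. This
quotient decreases with $k\geq1$. Either all the $q_k$ are
non-negative, and we are done, or there is a $k_0\geq0$ such that
$q_k\geq0$ for $k\leq k_0$ and $q_k<0$ for $k>k_0$. In the latter case
a comparison term by term gives
$$
D(z)\geq z^{2k_0+1}D(1)=z^{2k_0+1}(2^s-p\,2^r)\geq0 .
$$
\hfill $\square$

\begin{rem}
For $p=s/r$ we have $H'(1)=0$ and $H'''(1)=s(r-s)(3-r-s)$. The
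condition $r+s\leq3$ is then forced by (\ref{eq:reflection}) near
$z=0$, while $p\leq2^{s-r}$ is forced at $z=1$. The constants $1/3$ and
$\log2$ in (\ref{eq:poisson}) thus come from the two ends of a single
inequality.
\end{rem}

{\it Proof of Proposition \ref{prop:paths}.} The required properties
are preserved under positive linear combinations. If $V_t^\pm(y)$ are
suitable for Lebesgue measure on $(0,1)$, then $hV_{ht}^\pm(y/h)$ are
suitable for Lebesgue measure on $(0,h)$. We may therefore assume that
$\nu$ is Lebesgue measure on $(0,1)$, so that $\kappa=1/2$.

We use the functions
$$
A(w)=\sum_{k=0}^\infty\frac{(w/2)^{2k}}{k!\,k!},\qquad
B(w)=\sum_{k=0}^\infty\frac{(w/2)^{2k}}{k!\,(k+1)!},
$$
which are $I_0(w)$ and $2I_1(w)/w$ in terms of modified Bessel
functions. From the series we read off that $0<B<A$ for $w>0$, and that
\begin{equation}
\label{eq:bessel}
A'(w)=\frac w2B(w),\qquad\bigl(w^2B(w)\bigr)'=2wA(w).
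\end{equation}
On the rectangle $0\leq y\leq1$, $0\leq t\leq4$ we define, with
$w=ty/2$,
$$
f(y,t)=A(w)-\frac{t^2}{16}B(w),\qquad
g(y,t)=\frac14\bigl(A(w)-y^2B(w)\bigr).
$$
Both functions are positive, except that $f(0,4)=g(1,0)=0$. By
(\ref{eq:bessel}),
$$
\partial_tf=-\frac t2\,g,\qquad\partial_yg=-\frac y2\,f .
$$
These identities are the compatibility conditions for the two systems
\begin{equation}
\label{eq:system}
\partial_yN^\pm=-e^{\pm ty/2}f,\qquad
\partial_tN^\pm=\pm e^{\pm ty/2}g,\qquad N^\pm(0,0)=1 .
\end{equation}
Hence (\ref{eq:system}) defines smooth functions $N^+$ and $N^-$ on the
rectangle. On the axes they are
$$
N^\pm(y,0)=1-y,\qquad N^\pm(0,t)=1\pm\frac t4 .
$$

The function $N^-$ is strictly decreasing in each variable, and
$N^-(y,0)\geq0\geq N^-(y,4)$. For each $y\in[0,1]$ there is thus a
unique $T(y)\in[0,4]$ with $N^-(y,T(y))=0$. The function $T$ is
continuous and strictly decreasing, with $T(0)=4$ and $T(1)=0$. On
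$(0,1)$ it is smooth, and $T'=-f/g$ evaluated at $(y,T(y))$. For
$t\geq0$ we put
$$
V_t^\pm(y)=N^\pm\bigl(y,\min\{t,T(y)\}\bigr),\quad0\leq y\leq1,
$$
and $V_t^\pm(y)=0$ for $y>1$. These functions are continuous in $y$.
For $0<y<1$ we find from (\ref{eq:system}) that
$$
-\partial_yV_t^\pm(y)=e^{\pm ty/2}f(y,t)\quad\text{if}\quad t<T(y),
$$
whereas
$$
V_t^-(y)=0,\qquad-\partial_yV_t^+(y)=2e^{yT(y)/2}f(y,T(y))
\quad\text{if}\quad t>T(y).
$$
Thus $V_t^\pm$ are the tails of measures $\nu_t^\pm$ on $(0,1)$ with
uniformly bounded densities, and (i) and (ii) hold. At any given $t$
these densities are continuous in $t$ for almost every $y$, which
implies continuity in total variation. Property (iii) follows from
$$
V_t^+(0)-V_t^-(0)=\frac12\min\{t,4\}.
$$
Finally, $\dot V_t^\pm(y)=\pm e^{\pm ty/2}g(y,t)$ if $y\leq1$ and
$t<T(y)$, and $\dot V_t^\pm(y)=0$ otherwise. This proves (iv).
\hfill $\square$

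\section{Relation to work of Hoeffding and Feige}
\label{sec:hoeffding}
Under the hypotheses of Theorem \ref{thm:main}, Hoeffding \cite{H63}
proved that
$$
\Pb(S-\E S\geq\delta)\leq\exp\Bigl(-2\delta^2\Big/\sum_{i=1}^nL_i^2\Bigr).
$$
For $L_i=1$ this locates the median only within a distance of order
$\sqrt n$. The refinement of Bentkus \cite{Bentkus} compares the tail
with a binomial tail up to a constant factor, and such a factor again
costs a distance of the order of the standard deviation. In an earlier
paper Hoeffding \cite{H56} had shown that, among sums of variables with
values in $\{0,1\}$ and a given total mean, the extreme tail
probabilities are attained by shifted binomial distributions. Combined
with \cite{Hamza}, this yields the bound $\log2$ for such sums. The
content of (\ref{eq:equal}) is that arbitrary values in $[0,1]$ cannot
do better than the binomial distribution at levels above $1/2$.

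Feige \cite{Feige} considered independent non-negative variables with
means at most 1, and conjectured that
\begin{equation}
\label{eq:feige}
\Pb(S<\E S+\delta)\geq\min\Bigl\{\frac{\delta}{1+\delta},\;\frac1e\Bigr\}.
\end{equation}
This was proved for $\delta=1$ by Nie and Wei \cite{NW} and for
$\delta\geq1$ by Fu et al.\ \cite{Fu}, both using a theorem of Vlassis
and Thomas \cite{VT}. Ling \cite{Ling} obtained it for all $\delta>0$
by proving Samuels' conjecture. The treatment of increasing events for
two-point variables in \cite{VT} motivated the setting of Proposition
\ref{prop:key}, although no result from these papers is used here. The
right-hand side of (\ref{eq:feige}) never reaches $1/2$. For bounded
summands the corresponding problem has the following solution.

\begin{prop}
For every $\delta>0$,
$$
\inf\Pb(S<\E S+\delta)=\min\Bigl\{1-e^{-\delta},\;\frac12\Bigr\},
$$
where the infimum is over all finite sums $S$ of independent random
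variables with values in $[0,1]$.
\end{prop}
{\it Proof.} By Theorem \ref{thm:main}, the probability
$\Pb(S\geq\E S+\delta)$ is either less than $1/2$ or at most
$(1-\delta/n)^n\leq e^{-\delta}$. Binomial variables with parameters
$n$ and $1-\delta/n$ show that $e^{-\delta}$ is approached as
$n\to\infty$. Binomial variables with parameters $n$ and $1/2$ show the
same for $1/2$. \hfill $\square$

The last example also explains the restriction $\theta\geq\theta_0$ in
(\ref{eq:tail}). If $\alpha<1/2$ is fixed and $(1-\delta/n)^n=\alpha$,
then $\delta\leq\log(1/\alpha)$ stays bounded, while the symmetric
binomial distribution has $\Pb(S\geq\E S+\delta)\to1/2$. So
(\ref{eq:tail}) fails at each level below $1/2$ when $n$ is large.

\end{document}
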